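\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\w}{\wedge}
\newcommand{\hn}{\widehat{\nabla}}

\begin{document}
\title[Complex conformal foliations]{Complex conformal foliations of arbitrary dimension on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homothetic foliations with complex leaves on K\"ahler manifolds are classified locally, in every dimension and codimension. A conformal foliation with complex leaves is shown to be homothetic when its dimension is smaller than its codimension. For all other dimensions we construct compact counterexamples.
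\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\F$ be a \emph{complex} foliation on a K\"ahler manifold $(M,g,J)$, that is, one whose leaves are complex submanifolds. Write $p\geq 1$ and $q\geq 1$ for their complex dimension and codimension, $\D^+$ for their tangent distribution and $\D^-$ for its orthogonal complement. Following Vaisman \cite{V}, $\F$ is \emph{conformal} when
$$
L_Vg=\theta(V)g \quad \text{on } \D^-, \qquad V\in \D^+,
$$
where the Lee form $\theta$ vanishes on $\D^-$. It is \emph{homothetic} when $d\theta=0$, and \emph{Riemannian} when $\theta=0$. A complex foliation need not be \emph{holomorphic}, that is, locally given by holomorphic submersions.

Chiossi and Nagy \cite{CN} classified complex homothetic foliations locally for $p=1$ and pointed out that the general problem was open. Nagy and Ornea \cite{NO} solved it for any $p$ when the leaves are totally geodesic; see also \cite{Je} for compact manifolds foliated by curves. For Riemannian foliations, Nagy \cite{N1,N2} treated the totally geodesic and the compact cases. Murphy and Nagy \cite{MN} showed that a complex Riemannian foliation which is not totally geodesic contains, on an open set, a subfoliation with integrable orthogonal complement. We make no assumption on $p$, on $\theta$ or on the second fundamental form of the leaves.

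\begin{teo}\label{main}
Let $\F$ be a complex homothetic foliation on a connected K\"ahler manifold $M$. Around each point of a dense open subset, $M$ is obtained by a twist from
$$
\C^n\times N \qquad\text{or}\qquad \C^{n-1}\times(\text{a manifold of Calabi type over } N),
$$
and $\F$ is the preimage of a foliation $\G$ on the K\"ahler manifold $N$. The pair $(N,\G)$ is an open subset of a product whose factors are
\begin{itemize}
\item[(i)] K\"ahler manifolds foliated by points;
\item[(ii)] twistor spaces of quaternion K\"ahler manifolds of positive scalar curvature, foliated by the twistor lines;
\item[(iii)] K\"ahler flag manifolds $G/L$, foliated by the fibres of a homogeneous Riemannian submersion $G/L\to G/K$, with complex totally geodesic fibres, onto a symmetric space of compact type.
\end{itemize}
Conversely, all such data define a complex homothetic foliation on a K\"ahler manifold.
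\end{teo}

A twist is a map into the Siegel upper half-space of degree $n$ that satisfies the first order equations \eqref{tw} below. Real-analytic twists are parametrised by one free holomorphic function (proposition \ref{gen}). In real dimension four, quaternion K\"ahler means Einstein and half conformally flat.

It is natural to ask whether the closure of $\theta$ has to be assumed at all. By \cite[Theorem 1.1]{NO} it is automatic for holomorphic foliations with $q\geq 2$. Without holomorphy the answer is as follows.

\begin{teo}\label{conf}
Consider complex conformal foliations on K\"ahler manifolds.
\begin{itemize}
\item[(i)] If $p<q$, every such foliation is homothetic.
\item[(ii)] For all $p\geq q$ there is one, on a compact simply connected manifold, which is not homothetic.
\item[(iii)] On the open set where $d\theta\neq0$, the local leaf space is half conformally flat if $q=2$. If $q\geq3$, it has a dense open subset locally conformal to $S^{2q}$, $\C P^q$ or $\C H^q$.
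\end{itemize}
\end{teo}

Thus theorem \ref{main} classifies all complex conformal foliations with $p<q$. In particular, the classification in \cite{CN} holds for conformal foliations by curves as soon as $\dim_\C M\geq3$. In the non-homothetic case we restrict the leaf space only, and do not classify the K\"ahler metrics.

Both theorems rest on the structure equations for the tensor $\Psi$ that obstructs holomorphy. The key point is that $\theta$ always vanishes on the image of $\Psi$. When $d\theta=0$ we split $\D^+$ into this image and its complement, as done for $\theta=0$ in \cite{MN} and for totally geodesic leaves in \cite{NO}. The complement is tangent to a holomorphic foliation with leaf space $N$. The symplectic form then takes the minimal coupling form of \cite{W}, and the complex structure is a twist, as in \cite{CN}. The final section deals with $d\theta\neq0$, which forces $\Psi$ to have large rank.

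\section{Complex homothetic foliations}
Repeated indices are summed, whatever their position.

\subsection{Twisted structures of Calabi type}\label{model}
Let $(N,g_N,J_N)$ be K\"ahler, with K\"ahler form $\omega_N=d\alpha$. Fix $n\geq0$ and $\epsilon\in\{0,1\}$, with $\epsilon=0$ if $n=0$. On $\R^{2n}\times N$, with coordinates $x^j,y_j$ on the first factor, put
\begin{equation}\label{om}
z=1+\epsilon y_1,\qquad \Theta^j=dx^j+\epsilon\delta^j_1\alpha,\qquad \omega=dy_j\w\Theta^j+z\omega_N .
\end{equation}
The form $\omega$ is symplectic where $z>0$. The $\omega$-orthogonal complement of the fibres $\R^{2n}$ is $\Hh=\{dy_j=\Theta^j=0\}$.

Let $w=(w_{jk})$ be a smooth map from an open subset of $\{z>0\}$ to the complex symmetric $n\times n$ matrices with positive definite imaginary part. Let $J_w$ be the almost complex structure that equals $J_N$ on $\Hh$ and for which the forms $\eta_j=dy_j+w_{jk}\Theta^k$ have type $(1,0)$. It is compatible with $\omega$, with metric
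$$
g_w=zg_N+(\operatorname{Im} w)^{-1}_{jk}\operatorname{Re}(\eta_j\bar\eta_k).
$$
By Siegel's description of compatible complex structures, every $\omega$-compatible almost complex structure that equals $J_N$ on $\Hh$ is of this form. We call $w$ a \emph{twist} if
\begin{equation}\label{tw}
\bar Zw=0\quad(\bar Z\in\Hh^{0,1}),\qquad \bar V_lw_{jk}=\bar V_kw_{jl},
\end{equation}
where $\bar V_l=\partial_{x^l}-w_{lm}\partial_{y_m}$.

The constant twist $w=\ii\,\mathrm{Id}$ gives $\C^n\times N$ if $\epsilon=0$. If $\epsilon=1$ it gives the product of $\C^{n-1}$ with the metric of Calabi type $dz^2+(\Theta^1)^2+zg_N$. This explains the wording of theorem \ref{main}. For $n=1$ the second equation is void, and we recover the transversely holomorphic twists of \cite{CN}.

\begin{lema}\label{int}
The structure $(g_w,J_w)$ is K\"ahler if and only if $w$ is a twist. In that case the preimage of a complex Riemannian foliation on $N$ is complex and homothetic, with $\theta=d\ln z$.
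\end{lema}
\begin{proof}
We have $d\eta_j=dw_{jk}\w\Theta^k+\epsilon w_{j1}\omega_N$, and $\omega_N$ has type $(1,1)$. The $(0,1)$-vectors are spanned by $\Hh^{0,1}$ and the $\bar V_l$, and $\Theta^k(\bar V_l)=\delta^k_l$. Hence the vanishing of $(d\eta_j)^{0,2}$ is \eqref{tw}. The second claim holds because $g_w=zg_N$ and $dz=0$ on $\Hh$.
\end{proof}

The classical device of generating functions solves \eqref{tw} in the analytic category. Take holomorphic coordinates $t$ centred at a point of $N$. Suppose that $\alpha=\ii(\bar\partial\kappa-\partial\kappa)$ with $\kappa$ real, real-analytic and $\kappa(0)=0$. Put $\xi^j=x^j+\ii\,\epsilon\delta^j_1\kappa$.

\begin{pro}\label{gen}
Germs of real-analytic twists at the origin correspond bijectively to holomorphic germs $S(t,\xi,c)=-c_j\xi^j+O(|\xi|^2)$, $c\in\C^n$, with $\operatorname{Im}S_{\xi\xi}(0)>0$. The twist is $w=S_{\xi\xi}$, where $c$ is determined by $y=-S_\xi$.
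\end{pro}
\begin{proof}
After complexification, $(t,\bar t,\xi,y)$ are coordinates in which $\Hh^{0,1}$ is spanned by the $\partial/\partial\bar t^a$. The first equation in \eqref{tw} therefore says that $w$ is a holomorphic function of $(t,\xi,y)$. The second says that the fields $\bar V_l=\partial_{\xi^l}-w_{lm}\partial_{y_m}$ commute. By Frobenius' theorem this is equivalent to the solvability of
$$\partial Y_m/\partial\xi^l=-w_{lm}(t,\xi,Y),\qquad Y(t,0,c)=c.$$
Since $w$ is symmetric, $Y=-S_\xi$ for a unique $S$ vanishing at $\xi=0$. Conversely, given $S$, the implicit function theorem defines $c$ and $w$, and $Y=-S_\xi$ solves this system.
\end{proof}

\subsection{The structure equations}\label{str}
Let $TM=\D^+\oplus\D^-$ be a $J$-invariant orthogonal splitting. Take a local unitary coframe of $(1,0)$-forms $e^A$. Indices $a,b,c,d$ refer to $\D^-$ and $i,j,k$ to $\D^+$. The Levi-Civita forms satisfy $de^A=-\gamma^A_B\w e^B$ and $\gamma^A_B=-\overline{\gamma^B_A}$.

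The blocks $\gamma^a_b,\gamma^i_j$ define a Hermitian connection $D$ preserving $\D^\pm$. We use the same letter for its exterior derivative, and a semicolon for its components. The Riemann curvature $R$ and the curvature $\Omega$ of $D$ are related by
\begin{equation}\label{gauss}
R^i_a=D\gamma^i_a,\qquad \Omega^a_b=R^a_b+\overline{\gamma^i_a}\w\gamma^i_b,\qquad \Omega^i_j=R^i_j+\gamma^i_a\w\overline{\gamma^j_a}.
\end{equation}
Recall that $R^A_B=R^A_{BC\bar F}\,e^C\w\bar e^F$ has type $(1,1)$, and that its coefficients are symmetric in $B,C$ and in $A,F$.

\begin{lema}\label{alg}
The distribution $\D^+$ is tangent to a conformal foliation if and only if
\begin{equation}\label{gam}
\gamma^i_a=\Psi^i_{ab}e^b+\lambda^i\bar e^a+\bar T^a_{ij}\bar e^j
\end{equation}
with $\Psi^i_{ab}=-\Psi^i_{ba}$ and $T^a_{ij}=T^a_{ji}$. Then $\theta=-\ell-\bar\ell$, where $\ell=\lambda_ie^i$ and $\lambda_i=\overline{\lambda^i}$. The foliation is totally geodesic iff $T=0$, and holomorphic iff $\Psi=0$.
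\end{lema}
\begin{proof}
We have $De^a=\overline{\gamma^i_a}\w e^i$. So $\D^+$ is integrable exactly when
$$\overline{\gamma^i_a}=T^a_{ij}e^j+L^a_{ib}e^b+\bar\Psi^i_{ab}\bar e^b$$
with $T$ symmetric. For $V$ in $\D^+$ we then get
$$L_V(e^a\bar e^a)=-2\operatorname{Re}\big[e^i(V)(L^a_{ib}e^b\bar e^a+\bar\Psi^i_{ab}\bar e^b\bar e^a)\big].$$
This is a multiple of $e^a\bar e^a$ for all $V$ iff $\Psi$ is skew and $L^a_{ib}=\lambda_i\delta_{ab}$. The tensor $T$ is the second fundamental form. Holomorphy means that the $e^a$ generate a differential ideal, which by \eqref{de} below is $\Psi=0$.
\end{proof}

From now on $\F$ is conformal. With $\psi^{ab}=\bar\Psi^i_{ab}e^i$, equation \eqref{gam} gives
\begin{equation}\label{de}
\begin{split}
De^a&=-\ell\w e^a-\psi^{ab}\w\bar e^b,\\
De^i&=\Psi^i_{ab}e^a\w e^b+\lambda^ie^a\w\bar e^a+\bar T^a_{ij}e^a\w\bar e^j .
\end{split}
\end{equation}
Set $\nu_{ia}=\lambda_{i;a}$ and $\mu^i_a=\lambda^i_{;a}+\bar T^a_{ij}\lambda_j$.

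\begin{lema}\label{eqs}
For any complex conformal foliation:
\begin{itemize}
\item[(i)] $D^{1,0}\Psi=\ell\otimes\Psi$;
\item[(ii)] $2T^a_{ij}\Psi^j_{bc}=\nu_{ic}\delta_{ab}-\nu_{ib}\delta_{ac}$;
\item[(iii)] $2\Psi^i_{ab;\bar c}=\mu^i_b\delta_{ac}-\mu^i_a\delta_{bc}$;
\item[(iv)] $B^{ik}_{ab}:=\Psi^i_{ab;\bar k}-\lambda^i\Psi^k_{ab}$ is symmetric in $i,k$;
\item[(v)] $\lambda_i\Psi^i_{ab}=0$;
\item[(vi)] $d\theta=-2\operatorname{Re}\big[e^a\w(\nu_{ia}e^i+\mu^i_a\bar e^i)\big]$.
\end{itemize}
\end{lema}
\begin{proof}
We expand $R^i_a=D\gamma^i_a$ by means of \eqref{gam} and \eqref{de}.

(i) The $(2,0)$-part gives $(D^{1,0}\Psi^i_{ab}-\Psi^i_{ab}\ell)\w e^b=0$. By Cartan's lemma the bracket equals $C^i_{abc}e^c$ with $C$ symmetric in $b,c$. It is also skew in $a,b$, so it vanishes.

(ii) The conjugate of the component in $\Lambda^{0,2}\D^-$ gives
$$\nu_{ib}e^b\w e^a+T^a_{ij}\Psi^j_{bc}e^b\w e^c=0.$$

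(iii), (iv) Two of the $(1,1)$-components are
\begin{align*}
R^i_{ab\bar c}&=-\Psi^i_{ab;\bar c}+\lambda^i_{;b}\delta_{ac}-\bar T^a_{ij}\lambda_j\delta_{bc},\\
R^i_{ab\bar k}&=-\Psi^i_{ab;\bar k}+\lambda^i\Psi^k_{ab}+\bar T^a_{ik;b}.
\end{align*}
The first is symmetric in $a,b$ and the second in $i,k$.

(v) Put $\phi_{ab}=\lambda_i\Psi^i_{ab}$. Differentiating (i), and using that $J$ is integrable, we get $\Omega^{2,0}\cdot\Psi=\partial\ell\otimes\Psi$. Let $X,Y,Z\in\D^-$ and $V\in\D^+$ be of type $(1,0)$. Since $R^{2,0}=0$, equations \eqref{gauss}--\eqref{de} give $d\ell(X,Y)=2\phi(X,Y)$ and
\begin{align*}
\Omega(X,Y)Z&=\phi(Z,Y)X-\phi(Z,X)Y,\\
\Omega(X,Y)V&=-2\ell(V)\Psi(X,Y).
\end{align*}
In particular $\Omega(X,Y)$ multiplies $X$ and $Y$ by $\phi(X,Y)$, and it multiplies $\Psi(X,Y)$ by $-2\phi(X,Y)$. Evaluating the identity $\Omega(X,Y)\cdot\Psi=d\ell(X,Y)\Psi$ on $(X,Y)$ yields
$$-4\phi(X,Y)\Psi(X,Y)=2\phi(X,Y)\Psi(X,Y).$$
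Applying $\ell$ we obtain $\phi(X,Y)^2=0$.

(vi) Along the leaves $\theta=d\ln g(X,X)$ for any non-zero basic field $X$ in $\D^-$, so $d\theta$ vanishes on $\Lambda^2\D^+$. The other components follow from $d\ell=D\lambda_i\w e^i+\lambda_iDe^i$, together with (v) and the fact that $e^a\w\bar e^a$ is imaginary.
\end{proof}

Let $\pi$ be the projection onto a local leaf space $Q$, which inherits a conformal structure. Define a connection $\hn$ on $\D^-\cong\pi^*TQ$ by the forms $\hat\gamma^a_b=\gamma^a_b+\ell\delta_{ab}$, $\hat\gamma^a_{\bar b}=\psi^{ab}$ and their conjugates. It is conformal, and the first line of \eqref{de} says that it is torsion-free. In particular, pull-backs of tensors on $Q$ are parallel along the leaves.

For $V\in\D^+$ let $\psi(V)\in\mathfrak{so}(\D^-)$ be the $J$-anti-linear endomorphism with matrix $\psi^{ab}(V)$, so that $\hn_VJ=[\psi(V),J]$. These endomorphisms form a space $\E$ with $[\E,J]=\E$. As a space of $2$-forms, $\E$ consists of the real parts of the elements of
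$$E=\operatorname{span}_\C\{\Psi^i_{ab}e^a\w e^b: 1\leq i\leq p\}.$$

\begin{lema}\label{hat}
Restricted to $\Lambda^2\D^-$, the curvature $\hat R$ of $\hn$ has $\hat R^a_b$ of type $(1,1)$, and
$$\hat R^a_{\bar b}=h_{\bar a\bar bcd}\,e^c\w e^d,\qquad\text{where } h_{\bar a\bar bcd}=\bar\Psi^i_{ab}\Psi^i_{cd}.$$
Hence this restriction is invariant under the rotations $e^{tJ}$.
\end{lema}
\begin{proof}
The forms $\ell$ and $\psi^{ab}$ vanish on $\D^-$. So there $\hat R^a_b=\Omega^a_b+\delta_{ab}d\ell$ and $\hat R^a_{\bar b}=\bar\Psi^i_{ab}De^i$. Now use \eqref{gauss}--\eqref{de} and lemma \ref{eqs}(v).
\end{proof}

\subsection{Factorisation}
At each point let $\V_1\subseteq\D^+$ be the complex subspace spanned by the values of $\Psi$, and let $\V_0$ be its orthogonal complement in $\D^+$. Where their ranks are locally constant we adapt the coframe, using indices $I$ for $\V_1$ and $s,t$ for $\V_0$. Then $\Psi^s=0$, and $\lambda^I=0$ by lemma \ref{eqs}(v).

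\begin{pro}\label{fact}
Let $\F$ be homothetic and $M$ connected. Then $\V_0$ has constant rank, and is tangent to a holomorphic homothetic foliation with Lee form $\theta$. If $\theta=d\ln z$ locally, then $z^{-1}g|_{\V_0^\perp}$ descends to a K\"ahler metric $g_N$ on the local leaf space $N$ of $\V_0$. The image $\G$ of $\F$ in $N$ is a complex, totally geodesic, Riemannian foliation whose tensor $\Psi$ is onto $T\G$.
\end{pro}
\begin{proof}
By lemma \ref{eqs}(vi) we have $\mu=\nu=0$. So $D\Psi=\ell\otimes\Psi+\bar e^k\otimes\Psi_{;\bar k}$ by parts (i) and (iii). Differentiate this and take the component in $\Lambda^{0,2}\D^-$. By \eqref{gauss} and part (v), this component of $\Omega^a_b$ is zero, and that of $\Omega^i_j$ is $\lambda^i\bar\Psi^j_{cd}\bar e^c\w\bar e^d$. Using \eqref{de} we obtain
$$\lambda^i\Psi^j_{ab}\bar\Psi^j_{cd}=\Psi^i_{ab;\bar k}\bar\Psi^k_{cd},\qquad\text{that is,}\qquad B^{ik}_{ab}\bar\Psi^k_{cd}=0.$$
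By (iv), both upper indices of $B$ therefore belong to $\V_0$. We now have
\begin{equation}\label{dpsi}
D\Psi^i_{ab}=\Psi^i_{ab}\ell+\lambda^i\Psi^k_{ab}\bar e^k+B^{ik}_{ab}\bar e^k .
\end{equation}
The last two terms are orthogonal to $\V_1$, so $Dh=-\theta\otimes h$. Consequently $h$ has constant rank, and so do $\V_1$ and $\V_0$.

Take $i=s$ in \eqref{dpsi}. The left side is $\gamma^s_I\Psi^I_{ab}$, and the forms $\Psi^I$ are linearly independent. Hence
$$\gamma^s_I=\lambda^s\bar e^I+\bar T^I_{st}\bar e^t,$$
where $T^I_{st}$ is defined by $\bar T^I_{st}\Psi^I_{ab}=B^{st}_{ab}$ and is symmetric in $s,t$. Lemma \ref{eqs}(ii) gives $T^a_{iI}=0$, so \eqref{gam} becomes
$$\gamma^s_a=\lambda^s\bar e^a+\bar T^a_{st}\bar e^t,\qquad\gamma^I_a=\Psi^I_{ab}e^b.$$
By lemma \ref{alg}, applied to $\V_0$, this distribution is tangent to a holomorphic conformal foliation with Lee form $\theta$. Thus $z^{-1}g|_{\V_0^\perp}$ descends to a Hermitian metric $g_N$.

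Let $A,B$ run over the indices $a,I$, and put $\hat e^A=z^{-1/2}e^A$. Then \eqref{de}, applied to $\V_0$, gives
$$d\hat e^A=-\big(\gamma^A_B+\tfrac12(\ell-\bar\ell)\delta_{AB}\big)\w\hat e^B .$$
Pull this back by a local section of $M\to N$. The matrix in brackets is skew-Hermitian, so $g_N$ is K\"ahler and has this matrix as Levi-Civita form. Its off-diagonal block is $z^{1/2}\Psi^I_{ab}\hat e^b$, and the assertions on $\G$ follow from lemma \ref{alg}.
\end{proof}

For complete, simply connected $N$ the next result is due to Nagy \cite[Theorem 1.2]{N1}. We need it locally, so we include a proof.

\begin{pro}\label{base}
Let $\G$ be a complex, totally geodesic, Riemannian foliation on a K\"ahler manifold $N$, with $\Psi$ onto $T\G$. Then $(N,\G)$ is locally a product of the factors listed in theorem \ref{main}.
\end{pro}
\begin{proof}
Here $D\Psi=0$ by \eqref{dpsi}. The connection $\hn$ is metric and torsion-free, so it is the pull-back of the Levi-Civita connection $\nabla$ of $Q$. By lemma \ref{hat}, the curvature operator $R^Q$ preserves the $J$-anti-invariant $2$-forms, and on them it is a positive multiple of $h$, with image $\E$.

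Let $\B\subseteq\operatorname{End}\D^-$ be the algebra generated by $J$ and $\E$. It is closed under adjoints and $D$-parallel, and it contains the values of $\hn-D=\psi$. So it descends to a parallel bundle of semisimple algebras on $Q$. Its minimal central idempotents split $Q$ locally as a Riemannian product, and split $\D^-$ as $\bigoplus H_j$.

Since $\E$ preserves each $H_j$, we have $\Psi(H_i,H_j)=0$ for $i\neq j$. Since $h$ is a component of $R^Q$, the spaces $\Psi(H_j,H_j)$ are mutually orthogonal. By \eqref{gam}, the distributions $H_j\oplus\Psi(H_j,H_j)$ are then parallel for the Levi-Civita connection of $N$. We may therefore assume that $\B$ is simple, that is, $\B\cong M_r(\mathbb K)$ with $\mathbb K=\R,\C$ or $\mathbb H$.

If $\B=\C$ then $\E=0$ and the leaves are points. If $\B=\mathbb H$ the leaves are curves and $\Psi\neq0$. Such a foliation is locally that of a twistor space as in (ii), up to a K\"ahler factor foliated by points \cite[\S2.2]{CN}.

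Suppose $r\geq2$. Both $J$ and $[R^Q(\cdot,\cdot),J]$ are parallel along $\D^-$, the latter because $Dh=0$. Hence the values of the algebraic curvature tensor $A=\nabla_XR^Q$ commute with $J$ at all points of a leaf. Differentiating along the leaf, they also commute with $\E$, and so with $\B$. The matrix units of $\B$ split $TQ$ orthogonally as $U_1\oplus\dots\oplus U_r$ and map the summands isomorphically onto each other. For $i\neq j$, pair symmetry gives $A(U_i,U_j)=0$, and the Bianchi identity gives $A(U_i,U_i)U_j=0$. As $A(U_i,U_i)$ commutes with the matrix units, $A=0$. So $Q$ is locally symmetric.

The rotations $e^{tJ}$ preserve $R^Q$, hence the flat, compact and non-compact factors of $Q$. The space $\E\neq0$ vanishes on the first and the last, because $R^Q$ is positive on $\E$. It generates $\B$ as an ideal, so these two factors are trivial. Thus $Q$ is open in a space $G/K$ of compact type, with $\mathfrak k=\operatorname{im}R^Q$ and $[\mathfrak k,J]=\E$.

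Finally, consider the map $m\mapsto J_m$ from $N$ to the bundle of orthogonal complex structures of $Q$. Its differential sends $\D^-$ onto the horizontal space and $\D^+$ isomorphically onto $\E$. So it is a local diffeomorphism onto an open subset of a $G$-orbit $G/L$. The complex structure and the metric on $\D^+$ are determined by $J_m$ and $h$, hence they are $G$-invariant. A homogeneous K\"ahler manifold of a compact semisimple group is a flag manifold, and we are in case (iii).
\end{proof}

\subsection{Integrability and twists}
It remains to identify the holomorphic submersion $M\to N$.

\begin{proof}[Proof of theorem \ref{main}]
Work near a point at which $\theta\neq0$, or around which $\theta$ vanishes identically. Such points form a dense open set. Put $\epsilon=1$ in the first case and $\epsilon=0$ in the second, and normalise $z$ to be $1$ at the point. Let $n$ be the complex rank of $\V_0$ and $\Hh=\V_0^\perp$.

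By proposition \ref{fact} the K\"ahler form of $M$ is $\omega=\omega_0+z\omega_N$, where $\ker\omega_0=\Hh$, and $dz$ vanishes on $\Hh$. Write $\omega_N=d\alpha$ and consider the closed form
$$\sigma=\omega-d(z\alpha)=\omega_0-dz\w\alpha .$$
Let $K\in\V_0$ be defined by $K\lrcorner\,\omega_0=-dz$. Then $dz(K)=0$ and $K\lrcorner\,\sigma=-dz$, whereas $X\lrcorner\,\sigma=\alpha(X)dz$ for $X\in\Hh$. As $\sigma$ is non-degenerate on $\V_0$, we conclude that
$$\ker\sigma=\{X+\alpha(X)K: X\in\Hh\}.$$
This distribution is integrable, complementary to $\V_0$ and annihilated by $dz$. So locally $M=P\times N$, with $\sigma$ and $z$ pulled back from $P$ and $\sigma$ symplectic on $P$.

If $\epsilon=1$ then $dz\neq0$, and $z-1$ can be completed to a system of Darboux coordinates. In either case we can write $\sigma=dy_j\w dx^j$ and $z=1+\epsilon y_1$. Then $\omega=\sigma+d(z\alpha)$ is the form \eqref{om}, and $\Hh$ is the distribution of section \ref{model}. The complex structure $J$ is compatible with $\omega$ and equals $J_N$ on $\Hh$, so $J=J_w$ for some $w$. By lemma \ref{int}, $w$ is a twist.

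The pair $(N,\G)$ is described by propositions \ref{fact} and \ref{base}. The converse follows from lemma \ref{int}.
\end{proof}

\section{Non-homothetic foliations}
\subsection{Dimension and leaf space}
Let $\F$ be complex and conformal, with $q\geq2$.

\begin{lema}\label{rank}
At each point of a dense open subset of $\{d\theta\neq0\}$ there is a non-zero $\beta\in\Lambda^{1,0}\D^-$ such that $\beta\w\Lambda^{1,0}\D^-\subseteq E$.
\end{lema}
\begin{proof}
We work where the rank of $\Psi$ is locally constant. By lemma \ref{eqs}(vi), $\nu$ and $\mu$ do not both vanish.

If $\nu_{ia}e^a\neq0$ for some $i$, this form will do by lemma \ref{eqs}(ii). Next, $\Psi^s_{ab;\bar c}$ is a linear combination of the $\Psi^I_{ab}$, since $\Psi^s=0$. So if $\mu^s_ae^a\neq0$ for some $s$, this form will do by lemma \ref{eqs}(iii).

Otherwise $\mu$ is non-zero and takes values in $\V_1$, whence $\overline{\mu^i_c}\,\Psi^i_{ab}\neq0$ for some $a,b,c$. Differentiate $\lambda_i\Psi^i_{ab}=0$ in the direction $\bar c$. Using $\lambda_{i;\bar c}=\overline{\mu^i_c}-T^c_{ij}\lambda^j$ and lemma \ref{eqs}(ii), (iii), we find
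$$2\,\overline{\mu^i_c}\,\Psi^i_{ab}=\beta_a\delta_{bc}-\beta_b\delta_{ac},\qquad\beta_a=\lambda_i\mu^i_a-\lambda^i\nu_{ia}.$$
So $\beta=\beta_ae^a$ is non-zero and has the required property.
\end{proof}

\begin{proof}[Proof of theorem \ref{conf}, (i) and (iii)]
Suppose that $d\theta$ does not vanish identically. Then there are points as in lemma \ref{rank} at which $\theta\neq0$. There $\dim_\C\V_1=\dim_\C E\geq q-1$, and $\V_0\neq0$ by lemma \ref{eqs}(v). Hence $p\geq q$, which proves (i).

For (iii), let $W$ be the Weyl tensor of $Q$. Given $m\in M$, choose a local section of $\pi$ tangent to $\D^-$ at $m$. It pulls $\hn$ back to a torsion-free conformal connection on $Q$, whose curvature at $\pi(m)$ is $\hat R|_{\Lambda^2\D^-_m}$. The Weyl part of the curvature of any such connection is $W$. So lemma \ref{hat} gives $J\cdot\pi^*W=0$ at all points. Differentiating along the leaves, we get $\E\cdot\pi^*W=0$.

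Now take a point as in lemma \ref{rank}, with $\beta$ proportional to $e^1$. Let $J_0$ be the complex structure on $\D^-_m$ whose $(1,0)$-forms are $\bar e^1,e^2,\dots,e^q$. The real and imaginary parts of the forms $e^1\w e^b$ lie in $\E$, and they generate the Lie algebra $\mathfrak{su}(q)$ of $J_0$. So this algebra annihilates $W$.

If $q=2$, it is the algebra of self-dual forms for the orientation of $J$. Therefore $W^+=0$, on a dense set and then everywhere by continuity.

If $q\geq3$, then $J=\ii\operatorname{diag}(-1,1,\dots,1)\in\mathfrak u(q)$ has non-zero trace, so $W$ is $U(q)$-invariant. The $U(q)$-invariant algebraic curvature tensors are spanned by those of $S^{2q}$ and $\C P^q$ \cite{TV}. Hence $W$ is a real multiple of the Weyl tensor of $\C P^q$. By continuity this holds, up to linear isometry, at every point under consideration.

On the interior of $\{W=0\}$ the leaf space is conformally flat. On $\{W\neq0\}$ we apply the following theorem of Nikolayevsky \cite{Ni}. Let $M_0$ be a symmetric space of dimension greater than $5$ without de Rham factors of constant curvature. Then a Riemannian manifold whose Weyl tensor is at each point a positive multiple of that of $M_0$ is locally conformal to $M_0$. Taking $M_0=\C P^q$ or $\C H^q$, according to the sign of the multiple, completes the proof.
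\end{proof}

\subsection{Examples}
The first example proves theorem \ref{conf}(ii) for $p=q$. Its product with $\C P^{p-q}$, the new factor being included in the leaves, covers all $p>q$.

\begin{ex}
Let $M$ be the manifold of triples $(L_1,L_2,P)$, where $L_1,L_2$ are complex lines in a $2$-plane $P\subseteq\C^{q+1}$. It is compact and simply connected, of complex dimension $2q$. The map
$$\pi:M\to\C P^q,\qquad \pi(L_1,L_2,P)=P\cap L_1^\perp,$$
is $U(q+1)$-equivariant, hence a fibre bundle. Its fibre over $L$ is the connected complex submanifold $\{L_1\subseteq L^\perp,\ L_2\subseteq P=L_1\oplus L\}$, of dimension $q$.

\emph{The metric.} Where $L_1\neq L_2$, take local holomorphic generators $v_1,v_2$ of the two lines and set $r=|\langle v_2,v_1\rangle|^2/|v_1\w v_2|^2$. Define a smooth function $t:[0,\infty)\to[3,6)$, with $t'>0$, and a smooth function $F$ by
\begin{equation}\label{t}
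r=\frac{t(t-3)}{(6-t)(t+2)},\qquad rF'(r)=t-3 .
\end{equation}
Consider the $U(q+1)$-invariant form $\omega=\ii\,\partial\bar\partial\Phi$, where
$$\Phi=-\ln|v_1|^2+4\ln|v_1\w v_2|^2+F(r).$$
Near $r=\infty$, $t$ is a smooth function of $1/r$, with $t\to6$ and $r^2t'\to9/4$. So $F-3\ln(1+r)$ is a smooth function of $(1+r)^{-1}=|v_1\w v_2|^2|v_1|^{-2}|v_2|^{-2}$, and hence is smooth on all of $M$. Up to this function, $\Phi$ equals
$$2\ln|v_1|^2+3\ln|v_2|^2+\ln|v_1\w v_2|^2,$$
which is a potential for a combination of pull-backs of Fubini--Study forms. Thus $\omega$ extends smoothly to $M$.

\emph{Positivity.} Let $f_0,\dots,f_q$ be a unitary basis. Introduce holomorphic coordinates $u,\zeta\in\C$ and $x,y\in\operatorname{span}\{f_2,\dots,f_q\}$ by
$$v_1=f_0+\zeta f_1+y,\qquad v_2=uv_1+f_1+x.$$
By invariance it suffices to compute at the points $u=\rho\geq0$, $\zeta=x=y=0$, where $r=\rho^2$. Put $\eta=u-\rho$. Up to terms of order three, $|v_1\w v_2|^2=1+|x|^2+|y|^2$ and
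\begin{align*}
r={}&\rho^2+2\rho\operatorname{Re}(\eta+\zeta)+|\eta+\bar\zeta|^2+2\rho^2|\zeta|^2\\
&+\rho^2(|y|^2-|x|^2)+2\rho\operatorname{Re}\langle x,y\rangle .
\end{align*}
As $t'=F'+rF''$, the complex Hessian of $\Phi$ is block diagonal. Its blocks in the variables $(x_j,y_j)$ and $(u,\zeta)$ are respectively
$$\begin{pmatrix}7-t&\rho F'\\ \rho F'&t\end{pmatrix},\qquad
\begin{pmatrix}t'&t'-F'\\ t'-F'&t'+2t-7\end{pmatrix}.$$
The first determinant is $\Delta=t(7-t)-rF'^2$, and \eqref{t} gives $\Delta=36/t$. The second is
$$t'(2t-7)+2t'F'-F'^2=-\Delta'=36t'/t^2.$$
So both blocks are positive definite.

To reach the orbit $\{L_1=L_2\}$, replace $u$ by $1/u$ and let $\rho\to\infty$. The entry $t'$ becomes $r^2t'$, and the second determinant becomes $36r^2t'/t^2$. Each block then has a diagonal entry and a determinant with positive limits. Hence $\omega$ is the K\"ahler form of a metric $g$ on $M$.

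\emph{Conformality.} To first order $\pi=[f_1+x-\bar\zeta f_0]$. So, at the chosen points, $\pi^*g_{FS}$ is a fixed multiple of $|dx|^2+|d\zeta|^2$. Inverting the blocks shows that $dx_j$ and $d\zeta$ are mutually orthogonal for $g$, with squared norms proportional to
$$t/\Delta=t^2/36\qquad\text{and}\qquad t'/(-\Delta')=t^2/36 .$$
Therefore $g$ is a constant multiple of $t^{-2}\pi^*g_{FS}$ on $\D^-$. By continuity this holds on all of $M$, so the fibres of $\pi$ form a conformal foliation.

\emph{The Lee form is not closed.} The form $\theta+2d\ln t$ vanishes on $\D^+$. Were it closed, it would descend to a $U(q+1)$-invariant $1$-form on $\C P^q$, and so vanish. Then $dr$ would vanish on $\D^-$. But $(F'-t')\partial_u+t'\partial_\zeta$ is orthogonal to $\partial_u$ and to the $\partial_{y_j}$, so it is tangent to $\D^-$. The form $\partial r=\rho(du+d\zeta)$ takes the value $\rho F'$ on it, which is non-zero for $\rho>0$.
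\end{ex}

The sphere also occurs in theorem \ref{conf}(iii). This follows from the Legendre transform description of circle-invariant K\"ahler metrics \cite{PP}.

\begin{ex}
Let $Z\to S^{2q}$ be the twistor space, with the K\"ahler form $\omega_0$ that makes the projection a Riemannian submersion. A one-parameter group of non-isometric conformal maps of $S^{2q}$ lifts holomorphically to $Z$, and pulls $\omega_0$ back to K\"ahler forms $\omega_s$. On its horizontal space, the metric of $\omega_s$ is $e^{f(s,\cdot)}$ times the round metric, where $\dot f=\partial_sf$ is non-constant on the sphere.

Locally write $\omega_s=\ii\,\partial\bar\partial\kappa_s$. After subtracting a multiple of $s^2$ we may assume $\ddot\kappa<0$. On an open subset of $\C\times Z$, define a function $s$ by $\dot\kappa_s+u+\bar u=0$, where $u$ is the coordinate on $\C$. Then
$$\ii\,\partial\bar\partial\big(\kappa_s+s(u+\bar u)\big)=\omega_s-\ii\,\ddot\kappa\,\partial s\w\bar\partial s$$
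is a K\"ahler form. The fibres of the projection to $S^{2q}$ form a complex conformal foliation with Lee form $\theta=\dot f\,ds$, which is not closed.
\end{ex}

\end{document}
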